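\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\RF}{RF}
\DeclareMathOperator{\Conj}{Conj}
\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\title{Conjugacy Separability Growth in Two-Step Nilpotent Groups\\ Is Undecidable}
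\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conjugacy separability growth $\Conj_G(r)$ of a finitely generated group $G$ measures how large a finite quotient must be in order to tell apart two non-conjugate elements of norm at most $r$. For nilpotent groups that are not virtually abelian it lies between two polynomials, but its exact asymptotics are known in few cases. The related residual finiteness growth of a nilpotent group is always a power of the logarithm, with an exponent determined by the complex Mal'cev completion.

We show that no such description exists for conjugacy. It is undecidable whether the conjugacy separability growth of a given two-step nilpotent group is equivalent to a power of $r$. The growth can have irrational degree, it can fail to be equivalent to any doubling function, and it is neither a quasi-isometric nor a profinite invariant. The main tool attaches to every projective variety over $\Q$ two-step nilpotent groups whose growth is an explicit function of the heights of its rational points.
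\end{abstract}

\section{Introduction}

A group $G$ is \emph{conjugacy separable} if any two non-conjugate elements have non-conjugate images in some finite quotient. Taking one of the two elements to be trivial gives residual finiteness. Finitely generated nilpotent groups have both properties, by a theorem of Blackburn \cite{Bla}. The sizes of the quotients that are needed for elements of norm at most $r$ are recorded by the \emph{residual finiteness growth} $\RF_G(r)$ of Bou-Rabee \cite{BR} and the \emph{conjugacy separability growth} $\Conj_G(r)$ of Lawton, Louder and McReynolds \cite{LLM}. Both functions are considered up to the equivalence $\approx$ recalled in Section \ref{sec_growth}.

For nilpotent groups the first function is now understood. Der\'e and Matthys \cite{DM} bounded it in the two-step case by a power of the logarithm, with an exponent given by the ranks of certain complex skew-symmetric matrices. They asked whether $\RF_G$ is always a power of the logarithm determined by a Mal'cev completion. Together with Vandeputte \cite{DMV} they then proved that $\RF_G\approx\log^\delta$, where $\delta$ is an integer that depends only on the complex completion. They deduced that $\RF_G$ is a profinite invariant in this class.

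Much less is known about the second function.\begin{itemize}
\item Pengitore \cite{Pen} showed that it is a power of $r$ for the generalized Heisenberg groups.
\item Der\'e and Pengitore \cite{DP} proved a polynomial upper bound for all nilpotent groups, and the lower bound $r^3$ for those that are not virtually abelian.
\item Der\'e and Vandeputte \cite{DV} gave explicit upper bounds for the degree, which are attained by a family of two-step groups. They also refuted an exact formula for two-step groups that had been claimed in \cite{DP}.
\end{itemize}
The exact asymptotics remained open, even for two-step groups. The natural counterpart of the question of Der\'e and Matthys is the following.

\begin{ques}\label{ques}
Let $G$ be a finitely generated torsion-free nilpotent group that is not abelian. Is $\Conj_G$ equivalent to a power of $r$? Can its growth be read off from the real or complex Mal'cev completion, or at least be determined from a presentation of $G$?
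\end{ques}

We answer every part of this question in the negative. All our groups are finitely generated, torsion-free and two-step nilpotent, and we call such groups \emph{two-step $\mathcal I$-groups}, as in \cite{DM}.

\begin{thm}\label{thm_undec}
No algorithm decides, given a finite presentation of a two-step $\mathcal I$-group $G$, whether $\Conj_G$ is equivalent to a power of $r$.

More precisely, from a system of Diophantine equations one can compute a two-step $\mathcal I$-group $G$ and an integer $\alpha$ with the following property. If the system has a solution in integers, then $\Conj_G\approx r^\alpha$. If it has none, then $\Conj_G(r)=r^{\alpha-o(1)}$ and $\Conj_G(r)=o(r^\alpha)$.
\end{thm}

\noindent By contrast, each single value of $\Conj_G$ is computable, since the conjugacy problem in $G$ is solvable. Irregular behaviour also occurs in concrete examples.

\begin{thm}\label{thm_examples}
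\begin{enumerate}[(i)]
\item There are a two-step $\mathcal I$-group $G$ of Hirsch length $91$ and a real number $\gamma>0$ with
$$\Conj_G(r)\approx r^{16}\exp\Big(26\gamma\big\lfloor\sqrt{\gamma^{-1}\log r}\,\big\rfloor^2\Big).$$
This function is not equivalent to any non-decreasing function $f$ for which $f(2r)/f(r)$ is bounded.
\item There is a two-step $\mathcal I$-group $G$ for which $\log\Conj_G(r)/\log r$ converges to an irrational number.
\end{enumerate}
\end{thm}

In Theorem \ref{thm_undec} the degree $\alpha$ is the same in both cases, so that theorem does not show that the degree itself is uncomputable. For the degree we obtain a reduction from Hilbert's tenth problem over $\Q$, in its projective form.

\begin{thm}\label{thm_points}
Given a non-empty projective variety $X$ over $\Q$ and $k\in\N$, one can compute a two-step $\mathcal I$-group $G$ and positive integers $\alpha>k\rho$ such that $\Conj_G\approx r^\alpha$ if $X$ has a rational point, and $\Conj_G\preceq r^\rho$ if it has none.
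\end{thm}

These three theorems come from a single construction. Let $H$ denote the usual multiplicative height on projective space. For a rational point $P=(P_1,\dots,P_s)$ of $\PP^{n_1}\times\dots\times\PP^{n_s}$ and for $d\in\Z^s$, put
$$H(P)=\prod_iH(P_i),\qquad H_d(P)=\prod_iH(P_i)^{d_i}.$$

\begin{thm}\label{thm_main}
Let $Y\subset\PP^{n_1}\times\dots\times\PP^{n_s}$ be a closed subvariety of positive dimension defined over $\Q$, not necessarily irreducible. Let $d\in\Z^s$ and $m=1+\prod_i(n_i+1)$. There is an integer $\rho$ such that for every sufficiently large integer $D$ there is a two-step $\mathcal I$-group $G$ with
$$\Phi(r)\preceq\Conj_G(r)\preceq\Phi(r)+r^\rho,$$
where $\kappa=(2m-1)D-(2m+1)$ and
$$\Phi(r)=r^{4m}\cdot\max\big\{H(P)^\kappa H_d(P)^{2m-1}\mid P\in Y(\Q),\ H(P)\le r\big\}.$$
The number $\rho$, the lower bound on $D$ and a presentation of $G$ can be computed from the equations of $Y$ and the other data.
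\end{thm}

\noindent The maximum of the empty set is taken to be $0$. Since $\rho$ does not depend on $D$, the term $r^\rho$ can be made negligible in our applications. The failure of invariance is more elementary and does not need this construction.

\begin{prop}\label{prop_inv}
There are quasi-isometric two-step $\mathcal I$-groups $G_1$ and $G_2$ with isomorphic profinite completions such that $\Conj_{G_1}\approx r^{12}$ and $\Conj_{G_2}\approx r^6$.
\end{prop}

Several ideas that we use have earlier sources. Our formula for the depth of a pair is the analogue of the formula for the divisibility function in \cite{DM}, and is close to the translation to Lie rings in \cite{DV}. Du Sautoy \cite{dS} built an elliptic curve into a two-step group in order to study subgroup growth. The linear equations by which we recover an arbitrary variety resemble those of Reineke \cite{Rei}. The use of canonical heights on an elliptic curve of rank one to imitate multiplication is due to Garcia-Fritz, Pasten and Vidaux \cite{GPV}. We need a version that tolerates an unknown bounded error, and we prove it here.

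The paper is organized as follows. Section \ref{sec_prel} contains the definitions and the facts about heights that we use. In Section \ref{sec_depth} we express separation of conjugacy classes through characters, and we prove Proposition \ref{prop_inv}. The groups of Theorem \ref{thm_main} are constructed in Section \ref{sec_upper}, where we also prove the upper bound. The lower bound is the subject of Section \ref{sec_lower}. Theorems \ref{thm_examples} and \ref{thm_points} are deduced in Section \ref{sec_ex}, and Theorem \ref{thm_undec} in Section \ref{sec_undec}.

\section{Preliminaries}\label{sec_prel}

\subsection{Conjugacy Separability Growth}\label{sec_growth}

Let $G$ be a finitely generated conjugacy separable group with a fixed word norm $\|\cdot\|$.

\begin{df}
The \emph{depth} $\CD_G(g,h)$ of two non-conjugate elements is the least order of a finite quotient of $G$ in which their images are not conjugate. The \emph{conjugacy separability growth} is
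$$\Conj_G(r)=\max\{\CD_G(g,h)\mid g,h\text{ not conjugate},\ \|g\|,\|h\|\le r\}.$$
\end{df}

For non-decreasing functions we write $f\preceq f'$ if there is a constant $c$ with $f(r)\le cf'(cr)$ for all large $r$. We write $f\approx f'$ if both $f\preceq f'$ and $f'\preceq f$. The class of $\Conj_G$ does not depend on the word norm. The properties $f(r)=o(r^\alpha)$ and $f(r)=r^{\alpha+o(1)}$, and the boundedness of $f(2r)/f(r)$, depend only on the class of $f$.

\begin{nota}
The relation $u\lesssim v$ means that $u\le cv$ for a constant $c$. This constant may depend on the group and on the data used to construct it, but not on $r$, on group elements or on rational points. Every free abelian group of finite rank carries the maximum norm $|\cdot|$ for some fixed basis.
\end{nota}

We often use the following rounding argument. If a subgroup $L\le\Z^k$ is generated by a bounded number of vectors of norm at most $r$, then every vector in its real span lies at distance $\lesssim r$ from $L$.

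\subsection{Description of the Groups}

\begin{df}
Let $A$, $B$, $C$ be free abelian groups of finite rank, and let $\beta:A\times B\to C$ be a non-zero bilinear map. The group $G_\beta$ is the set $A\times B\times C$ with multiplication
$$(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+\beta(a,b')).$$
\end{df}

This is a two-step $\mathcal I$-group, and a finite presentation can be written down from the matrices of $\beta$. We identify $C$ with the central subgroup $0\times0\times C$.

An element of word norm at most $r$ satisfies $|a|,|b|\lesssim r$ and $|c|\lesssim r^2$. Conversely, $(a,b,c)=(0,b,0)(a,0,0)(0,0,c)$, so an element with $|a|,|b|,|c|\lesssim r$ has word norm $\lesssim r$.

The commutator of $(a,b,c)$ and $(a',b',c')$ is $\beta(a,b')-\beta(a',b)\in C$. Hence the conjugacy class of $(a,b,c)$ is $(a,b,c+L(a,b))$, where
$$L(a,b)=\beta(a,B)+\beta(A,b)\le C.$$

\subsection{Heights}

The height $H(P)$ of $P\in\PP^n(\Q)$ is the maximum norm of a primitive integer vector representing $P$. Only finitely many points have height below a given bound. A tensor product of primitive vectors is primitive, so $H(P\otimes P')=H(P)H(P')$.

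Throughout, $E\subset\PP^2$ is the elliptic curve $y^2+y=x^3-x$ and $P_0=(0,0)$. The group $E(\Q)$ is infinite cyclic and generated by $P_0$, see \cite[Curve 37A1]{Cre}. By the theory of the canonical height \cite[Sections VIII.6 and VIII.9]{Sil}, there is a real number $\gamma>0$ such that
\begin{equation}\label{eq_NT}
\log H(kP_0)=\gamma k^2+O(1)\qquad(k\in\Z).
\end{equation}

\section{Depth and Characters}\label{sec_depth}

In this section $G=G_\beta$ and $m=\rank A$. A \emph{character} is a homomorphism $\chi:C\to\Q/\Z$.

\begin{df}
For a character $\chi$, put $A_\chi=\{a\in A\mid\chi(\beta(a,B))=0\}$ and
$$\cost(\chi)=\ord(\chi)\cdot[A:A_\chi]^2.$$
\end{df}

\noindent Since $A_\chi$ contains $\ord(\chi)A$, we have $\cost(\chi)\le\ord(\chi)^{2m+1}$.

\begin{lemma}\label{lem_depth}
Let $g=(a,b,c)$ and $h=(a,b,c')$, and suppose that $z=c-c'$ does not lie in $L=L(a,b)$. Then
$$\CD_G(g,h)=\min\{\cost(\chi)\mid\chi(L)=0,\ \chi(z)\ne0\}.$$
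\end{lemma}

\begin{proof}
For a normal subgroup $N$, the images of $g$ and $h$ in $G/N$ are conjugate if and only if $z\in L+(N\cap C)$. Define $B_\chi$ in the same way as $A_\chi$. The map $\chi\circ\beta$ induces a perfect pairing between $A/A_\chi$ and $B/B_\chi$, so these finite groups have the same order.

If $\chi(L)=0$ and $\chi(z)\ne0$, then $A_\chi\times B_\chi\times\ker\chi$ is a normal subgroup of index $\cost(\chi)$. It meets $C$ in $\ker\chi$, so its quotient separates the two classes.

Conversely, suppose that a finite quotient $G/N$ separates them. Choose a character that vanishes on $L+(N\cap C)$ but not on $z$. The commutators of an element of $N$ with $A$ and with $B$ lie in $N\cap C$. Hence the image of $N$ in $A\times B$ is contained in $A_\chi\times B_\chi$, and
$$[G:N]\ge[C:N\cap C]\,[A:A_\chi]\,[B:B_\chi]\ge\cost(\chi).\qedhere$$
\end{proof}

Only the torsion of $C/L$ can make the depth large.

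\begin{lemma}\label{lem_torsion}
Let $g$ and $h$ be non-conjugate elements of norm at most $r$, with $r\ge2$. Then $\CD_G(g,h)\lesssim r$, unless $g=(a,b,c)$ and $h=(a,b,c')$ where $z=c-c'$ has finite order modulo $L=L(a,b)$.

In that case, let $N$ be a positive integer that annihilates the torsion subgroup of $C/L$. Then some character of order dividing $N$ vanishes on $L$ but not on $z$. In particular $\CD_G(g,h)\le N^{2m+1}$.
\end{lemma}

\begin{proof}
If $g$ and $h$ have different images in $A\times B$, then a cyclic quotient of order $\lesssim r$ separates them.

Suppose that they have the same image and that $z$ has infinite order modulo $L$. By Cramer's rule, the linear forms vanishing on $L$ are spanned over $\Q$ by integral forms of norm $\lesssim r^{\rank C}$. One of these, say $\lambda$, has $\lambda(z)\neq0$, and $|\lambda(z)|$ is polynomially bounded in $r$. By Chebyshev's estimate, some prime $p\lesssim\log r$ does not divide $\lambda(z)$. The character $\lambda/p$ has cost at most $p^{2m+1}\lesssim r$.

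Finally, the torsion subgroup of $C/L$ is a direct summand. So a non-zero torsion element remains non-zero in $C/(L+NC)$, which gives the required character.
\end{proof}

\begin{ex}\label{ex_heis}
Let $\OO$ be the ring of integers of a number field $\K$ of degree $k$. Taking $A=B=C=\OO$ and $\beta$ the multiplication gives the Heisenberg group $H_3(\OO)$. We claim that
$$\Conj_{H_3(\OO)}\approx r^{3k}.$$
Here $L(a,b)$ is the ideal generated by $a$ and $b$. If it is non-zero and $|a|,|b|\lesssim r$, then its index is $\lesssim r^k$. A character that vanishes on it has $L(a,b)\subset A_\chi$, and hence cost $\lesssim r^{3k}$. With Lemma \ref{lem_torsion}, this gives the upper bound.

For the lower bound, fix an unramified prime ideal $\mathfrak p$ of degree one above a prime $p$. Then $\OO/\mathfrak p^j\cong\Z/p^j\Z$. Choose a multiple $j$ of the class number with $r^k\lesssim p^j\le r^k$. By Dirichlet's unit theorem, $\mathfrak p^j$ has a generator $a$ with $|a|\lesssim r$. By rounding, there is an element $z$ with $|z|\lesssim r$ that has order $p$ modulo $a\OO$. A character that vanishes on $a\OO$ but not on $z$ is faithful on $\OO/\mathfrak p^j$. Its cost is therefore $p^{3j}$, and Lemma \ref{lem_depth} applies to $(a,0,0)$ and $(a,0,z)$.
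\end{ex}

\begin{proof}[Proof of Proposition \ref{prop_inv}]
The growth of a direct product is equivalent to the maximum of the growths of the factors. Indeed, a non-conjugate pair is non-conjugate in some factor. Conversely, a quotient of the product that separates two elements of one factor restricts to a quotient of that factor which separates them.

Let $\OO_1$ and $\OO_2$ be the maximal orders of
$$\Q\times\Q\times\Q(\sqrt{13},\sqrt{17})\qquad\text{and}\qquad\Q(\sqrt{13})\times\Q(\sqrt{17})\times\Q(\sqrt{221}),$$
and put $G_i=H_3(\OO_i)$. By Example \ref{ex_heis}, their growths are $r^{12}$ and $r^6$. Both are cocompact lattices in $H_3(\R)^6$, so they are quasi-isometric.

Only $13$ and $17$ ramify in the biquadratic field, and each of them is a square modulo the other. Hence every decomposition group has order at most $2$. If the decomposition group at $p$ is trivial, then both algebras become $\Q_p^6$ over $\Q_p$. Otherwise both become $\Q_p^2\times F^2$, for the same quadratic extension $F$ of $\Q_p$. So $\OO_1\otimes\Z_p\cong\OO_2\otimes\Z_p$ for all $p$. The profinite completions $\prod_pH_3(\OO_i\otimes\Z_p)$ are therefore isomorphic.
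\end{proof}

\section{Proof of the Upper Bound}\label{sec_upper}

\subsection{The Groups Attached to a Variety}

Fix $Y$, $d$ and $m$ as in Theorem \ref{thm_main}. Let $R$ be the polynomial ring over $\Z$ in the homogeneous coordinates of the $s$ factors. Suppose that $Y$ is defined by multihomogeneous forms in $R$ of degree at most $\nu$ in each group of variables, where $\nu\ge2$. Let $J$ be the intersection of $R$ with the ideal that these forms generate over $\Q$. Put
$$\rho=(2m+1)\max(m,\nu),\qquad D_0=\max_i|d_i|,$$
and fix an integer $D\ge D_0+\max(m,\nu)$.

For $k\ge D_0$, let $M_k$ be the component of $R/J$ of multidegree $(k+d_1,\dots,k+d_s)$. It is free abelian, and a basis can be computed by linear algebra. Let $V$ be the component of $R$ of multidegree $(1,\dots,1)$. We add one more symbol $x_*$ and put
$$A^*=V\oplus\Z x_*.$$
This group has rank $m$. The ring $\Sym(A^*)$ acts on $M=\bigoplus_{k\ge D_0}M_k$, where $V$ acts by multiplication and $x_*$ acts as zero. We have $M_{k+1}=A^*M_k$ for all $k\geq D_0$.

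\begin{df}\label{df_group}
Let $A$ be the dual of $A^*$, let $B=\Lambda^2A^*\otimes M_{D-1}$ and let $C=M_D$. The group of Theorem \ref{thm_main} is $G=G_\beta$, where
$$\beta(a,\ \xi\wedge\eta\otimes\mu)=\big(\xi(a)\eta-\eta(a)\xi\big)\mu.$$
\end{df}

We call a primitive vector $a_0\in A$ \emph{special} if $x_*(a_0)=0$ and the restriction of $a_0$ to $V$ is evaluation at $(p_1,\dots,p_s)$, for primitive integer vectors $p_i$ that represent a point $P\in Y(\Q)$. In the basis dual to the monomials and $x_*$, we then have $|a_0|=H(P)$. Every point of $Y(\Q)$ comes from a special vector. We write
$$\Lambda(P)=H(P)^DH_d(P),$$
so that
\begin{equation}\label{eq_Phi}
\Phi(r)=\max\Big\{\big(r/H(P)\big)^{2m+1}\big(r\Lambda(P)\big)^{2m-1}\ \Big|\ P\in Y(\Q),\ H(P)\le r\Big\}.
\end{equation}

\begin{lemma}\label{lem_fibre}
Let $a_0\in A$ be primitive, and let $I=\{\xi\in A^*\mid\xi(a_0)=0\}$.
\begin{enumerate}[(i)]
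\item We have $\beta(a_0,B)=IM_{D-1}$.
\item If $a_0$ is not special, then $C/IM_{D-1}$ is annihilated by a positive integer $\lesssim|a_0|^\nu$.
\item Suppose that $a_0$ is special, with point $P$. For $k\in\{D-1,D\}$, evaluation at $(p_1,\dots,p_s)$ is a surjection $\lambda:M_k\to\Z$ with kernel $IM_{k-1}$. For $v\in C$ we have $|\lambda(v)|\lesssim\Lambda(P)|v|$, and some monomial $v\in C$ has $|\lambda(v)|=\Lambda(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\ell\in A^*$ with $\ell(a_0)=1$, so that $A^*=\Z\ell\oplus I$.

(i) Contraction with $a_0$ maps $\Lambda^2A^*$ into $I$, and it sends $\ell\wedge\xi$ to $\xi$ for every $\xi\in I$.

(ii) Consider the following finitely many homogeneous elements of $\Sym(A^*)$:
\begin{itemize}
\item the element $x_*$;
\item the quadratic equations of the Segre embedding;
\item a preimage in $\Sym^\nu V$ of every form of multidegree $(\nu,\dots,\nu)$ that is the product of a defining form of $Y$ and a monomial.
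\end{itemize}
They all annihilate $M$. A primitive vector on which they all vanish is special. So one of them, say $f$ of degree $j\le\nu$, has $0<|f(a_0)|\lesssim|a_0|^\nu$.

Modulo the ideal generated by $I$, the group $\Sym^jA^*$ is generated by $\ell^j$, and $f\equiv f(a_0)\ell^j$. Since $C=(\Sym^jA^*)M_{D-j}$, we get
$$f(a_0)C\subset fM_{D-j}+IM_{D-1}=IM_{D-1}.$$

(iii) Evaluation vanishes on $J$. To find its kernel, we apply an element of $\prod_i\GL(n_i+1,\Z)$ and assume that every $p_i$ is $(1,0,\dots,0)$. Then $I$ is spanned by $x_*$ and by all monomials of $V$ except the product of the first variables.

In multidegree $(k+d_1,\dots,k+d_s)$, exactly one monomial has value $1$, and all others have value $0$. Each of the others is divisible by a monomial in $I$, because every $k+d_i$ is at least $1$. This proves the first statement.

In the original coordinates, the largest absolute value of a monomial in $C$ is $\prod_iH(P_i)^{D+d_i}=\Lambda(P)$. This proves the second statement.
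\end{proof}

\subsection{The Estimate}

\begin{prop}\label{prop_upper}
We have $\Conj_G(r)\preceq\Phi(r)+r^\rho$.
\end{prop}

\begin{proof}
By Lemma \ref{lem_torsion}, we only need to consider pairs $(a,b,c)$ and $(a,b,c')$ with $|a|,|b|\lesssim r$, where $z=c-c'$ is a non-zero torsion element modulo $L=L(a,b)$. If the torsion of $C/L$ is annihilated by an integer $\lesssim r^{\max(m,\nu)}$, then the same lemma shows that the depth is $\lesssim r^\rho$.

Suppose first that $a=0$. Then $L=\beta(A,b)$ is generated by $m$ vectors of norm $\lesssim r$. The order of the torsion subgroup of $C/L$ divides every non-zero minor of maximal size of these vectors, so it is $\lesssim r^m$.

From now on, write $a=qa_0$ with $q\ge1$ and $a_0$ primitive. Then $q|a_0|\lesssim r$ and $L\supset qIM_{D-1}$. If $a_0$ is not special, then by Lemma \ref{lem_fibre}(ii) the group $C/L$ is annihilated by an integer $\lesssim q|a_0|^\nu\lesssim r^\nu$.

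Suppose finally that $a_0$ is special, with point $P$. Let $K$ be the kernel of $\lambda:C\to\Z$, so that $L=qK+\beta(A,b)$. If $\lambda$ vanishes on $\beta(A,b)$, then the torsion subgroup of $C/L$ is $K/L$, which is annihilated by $q\lesssim r$.

Otherwise there is a basis vector $a'$ of $A$ such that $v=\beta(a',b)$ has $w=\lambda(v)\ne0$. We have $|w|\lesssim r\Lambda(P)$. For every $u\in C$, the element $wu-\lambda(u)v$ lies in $K$. So $N=q|w|$ annihilates $C/L$.

Take a character $\chi$ with $\chi(L)=0$ and $\chi(z)\ne0$. Its order divides $N$. The group $A_\chi$ contains $\Z qa_0+NA$, which has index $qN^{m-1}$ in $A$. Therefore
$$\cost(\chi)\le q^2N^{2m-1}\lesssim q^{2m+1}\big(r\Lambda(P)\big)^{2m-1}.$$
Since $qH(P)\le cr$ for a constant $c\geq1$, Equation \eqref{eq_Phi} shows that this is $\lesssim\Phi(cr)$.
\end{proof}

\begin{rem}
Every linear form on $C$ turns the commutator of $G$ into an alternating form of rank at most $2m$. The upper bound of \cite{DM} therefore gives $\RF_G\preceq\log^{2m+1}$, whatever $Y$, $d$ and $D$ are.
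\end{rem}

\section{Lower Bound}\label{sec_lower}

We keep the notation of Section \ref{sec_upper}. Fix $P\in Y(\Q)$ with $H(P)\le r$, and let $a_0$, $I$ and $\lambda$ be as in Lemma \ref{lem_fibre}. Write $K$ and $K'$ for the kernels of $\lambda$ on $C$ and on $M_{D-1}$. Since $K=\beta(a_0,B)$, this group is generated by a bounded number of vectors of norm $\lesssim H(P)$.

Choose powers of two $q$ and $w$ with
$$\frac{r}{2H(P)}<q\le\frac{r}{H(P)},\qquad r\Lambda(P)<w\le2r\Lambda(P),$$
and put $N=qw$. Note that $w$ is even.

We also fix a basis $x_1,\dots,x_m$ of $A^*$ with $x_1(a_0)=1$ and $I=\langle x_2,\dots,x_m\rangle$, and an element $\mu\in M_{D-1}$ with $\lambda(\mu)=1$. Then $c_0=x_1\mu$ has $\lambda(c_0)=1$, so $C=\Z c_0\oplus K$. The norms of these auxiliary elements will play no role.

\begin{lemma}\label{lem_v}
There exist $\xi\in I$, $\mu'\in K'$ and $k'\in K$ such that $\xi\mu'\notin2K$ and the vector
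$$v=wc_0+\xi\mu'+2k'$$
has norm $\lesssim r$.
\end{lemma}

\begin{proof}
Since $Y$ has positive dimension, it contains $m+1$ distinct complex points. As $D+d_i\ge m$ for all $i$, there is for each of these points a product of linear forms, of the multidegree of $C$, that vanishes at the other $m$ points but not at the given one. Hence $\rank C>m$, and so $\rank K\ge m$.

We have $K=IM_{D-1}=I\mu+IK'$, and $I\mu$ is generated by $m-1$ elements. So $IK'$ is not contained in $2K$. This gives $\xi$ and $\mu'$.

By Lemma \ref{lem_fibre}(iii), some real multiple $v_1$ of a monomial has $\lambda(v_1)=w$ and $|v_1|\lesssim r$. The difference $v_1-(wc_0+\xi\mu')$ lies in the real span of $2K$. By rounding, it lies at distance $\lesssim H(P)\le r$ from some $2k'\in2K$.
\end{proof}

The symbol $x_*$ allows us to add $v$ to the lattice of commutators. As $C$ is free and equal to $VM_{D-1}$, we can fix, independently of $P$, a linear map $C\to V\otimes M_{D-1}$ that is a section of multiplication. If it sends $v$ to $\sum_j\eta_j\otimes\mu_j$, put
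$$b=\sum_jx_*\wedge\eta_j\otimes\mu_j.$$
Then $|b|\lesssim r$. Because $x_*$ acts as zero, $\beta(a',b)=x_*(a')v$ for all $a'\in A$. Therefore
$$L:=L(qa_0,b)=qK+\Z v.$$

\begin{lemma}\label{lem_cost}
The group $C/L$ is annihilated by $N$, and $c_0$ has order $N$ in it. Every character with $\chi(L)=0$ and $\chi(\frac N2c_0)\ne0$ satisfies $\cost(\chi)=q^2N^{2m-1}$.
\end{lemma}

\begin{proof}
Write $v=wc_0+k_0$, so that $k_0\in K\setminus2K$. Then $Nc_0=qv-qk_0$ lies in $L$, and so does $NK$. Conversely, suppose that $tc_0=uv+qk$ with $t,u\in\Z$ and $k\in K$. Then $t=uw$ and $uk_0\in qK$. As $q$ is a power of two and $k_0\notin2K$, it follows that $q$ divides $u$. This proves the first claim.

Let $\chi$ be as in the statement. Since $N$ is a power of two, both $\chi(c_0)$ and $\chi$ have order $N$. The group $\chi(K)$ is annihilated by $q$, and hence it lies in $\Z w\chi(c_0)$. The element $\chi(k_0)=-w\chi(c_0)$ has order $q$. It follows that
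\begin{equation}\label{eq_order}
\chi(\xi\mu')+2\chi(k)\ \text{ has order $q$ for every $k\in K$},
\end{equation}
because in a cyclic group of order $q$, adding an even multiple to a generator gives a generator.

Let $a'\in A_\chi$, and put $t_i=x_i(a')$. For $i\ge2$, pairing $a'$ with $x_1\wedge x_i\otimes\mu$ gives
$$t_i\chi(c_0)=t_1\chi(x_i\mu).$$
Since $x_i\mu\in K$, this shows that $t_i\in t_1w\Z+N\Z$. In particular $\xi(a')\in t_1w\Z+N\Z$.

Pairing $a'$ with $x_1\wedge\xi\otimes\mu'$ gives
$$t_1\chi(\xi\mu')=\xi(a')\chi(x_1\mu').$$
Here $x_1\mu'\in K$ and $w$ is even. So $t_1\big(\chi(\xi\mu')+2\chi(k)\big)=0$ for some $k\in K$. By \eqref{eq_order}, $q$ divides $t_1$. Then $N$ divides $t_i$ for all $i\ge2$.

We conclude that $A_\chi\subset\Z qa_0+NA$, and the reverse inclusion is clear. Thus $[A:A_\chi]=qN^{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The upper bound is Proposition \ref{prop_upper}, and the construction in Definition \ref{df_group} is effective.

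For the lower bound, note that $L$ has full rank and is generated by a bounded number of vectors of norm $\lesssim r$. By rounding, the class of $\frac N2c_0$ modulo $L$ contains a vector $z$ with $|z|\lesssim r$. The elements $(qa_0,b,0)$ and $(qa_0,b,z)$ have word norm $\lesssim r$ and are not conjugate. By Lemmas \ref{lem_depth} and \ref{lem_cost}, their depth is
$$q^{2m+1}w^{2m-1}\gtrsim\big(r/H(P)\big)^{2m+1}\big(r\Lambda(P)\big)^{2m-1}.$$
Taking the maximum over $P$ and using \eqref{eq_Phi}, we obtain $\Phi\preceq\Conj_G$.
\end{proof}

\section{Rational Points and Irregular Growth}\label{sec_ex}

In the rest of the paper we put
$$\alpha=4m+\kappa=(2m-1)(D+1),$$
and we always take $D$ so large that $\alpha>\rho$. With this notation,
\begin{equation}\label{eq_alpha}
\Phi(r)=r^\alpha\max\Big\{\big(H(P)/r\big)^\kappa H_d(P)^{2m-1}\ \Big|\ P\in Y(\Q),\ H(P)\le r\Big\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_points}]
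Take $Y=X\times\PP^1$ and $d=0$, and choose $D$ so that $\alpha>k\rho$. If $X$ has no rational point, then $\Phi=0$. If it has a rational point $P$, then every positive multiple of $H(P)$ is the height of a point of $Y(\Q)$. Hence $\Phi\approx r^\alpha$. In both cases Theorem \ref{thm_main} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_examples}]
(i) Take $Y=E$ and $d=0$. Then $m=4$, $\nu=3$ and $\rho=36$. We choose $D=5$, which gives $\kappa=26$ and $\alpha=42$. For a plane cubic, $M_k$ has rank $3k$ when $k\geq1$. So the Hirsch length of $G$ is $4+6\cdot12+15=91$.

By \eqref{eq_NT}, the function $\Phi$ is equivalent to the function $F$ displayed in the theorem. Since $F(r)=r^{42-o(1)}$, the term $r^{36}$ is negligible, and $\Conj_G\approx F$. For $r_k=e^{\gamma k^2}$ we have
$$F(r_k)/F(r_k/2)\ge e^{26\gamma(2k-1)},$$
which is unbounded.

(ii) Let $Y\subset(\PP^2)^3$ be the graph of the addition on $E$, and let $d=(1,-1,0)$. Its rational points are $P=(iP_0,jP_0,(i+j)P_0)$ with $i,j\in\Z$. By \eqref{eq_NT},
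$$\log H(P)=2\gamma(i^2+ij+j^2)+O(1),\qquad\log H_d(P)=\gamma(i^2-j^2)+O(1).$$
Put $\theta=1/\sqrt3$. The quadratic form $2\theta(i^2+ij+j^2)-(i^2-j^2)$ has discriminant $4-12\theta^2=0$. It therefore equals $(2\theta-1)(i-\tau j)^2$ for some real number $\tau$, where $2\theta-1>0$.

It follows that $H_d\lesssim H^\theta$ on $Y(\Q)$, and that the reverse inequality holds when $i=\lfloor\tau j\rfloor$. For these points, $\log H(P)$ is asymptotic to a positive multiple of $j^2$. So for every large $r$ one of them has $H(P)\le r$ and $H(P)=r^{1-o(1)}$. By \eqref{eq_alpha} and Theorem \ref{thm_main},
$$\lim_{r\to\infty}\frac{\log\Conj_G(r)}{\log r}=\alpha+\frac{2m-1}{\sqrt3}.\qedhere$$
\end{proof}

\section{Undecidability}\label{sec_undec}

By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, no algorithm decides whether a system of Diophantine equations has an integer solution. After introducing new unknowns for products, we may assume that the system is
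\begin{equation}\label{eq_system}
f_1(y)=\dots=f_k(y)=0,\qquad y=(y_1,\dots,y_n),
\end{equation}
where the $f_j$ have integer coefficients and degree at most two. The proof of Theorem \ref{thm_undec} consists of three steps.
\begin{enumerate}
\item We replace \eqref{eq_system} by a system that is insensitive to bounded errors.
\item We show that a single product of heights can test several approximate equalities of heights at once.
\item We use \eqref{eq_NT} to turn the quadratic equations into such equalities, and we apply Theorem \ref{thm_main}.
\end{enumerate}

\subsection{Equations with Bounded Error}

Introduce the unknowns $t=(T,U,y,y')$, where $y'=(y_1',\dots,y_n')$. Let $F_1,\dots,F_l$ be the following polynomials of degree at most two:
\begin{itemize}
\item the polynomial $U-T^2-\sum_iy_i^2$;
\item the polynomials $y_i'-Uy_i$;
\item for each polynomial $f_j=\sum e_{ii'}y_iy_{i'}+\sum e_iy_i+e_0$ of \eqref{eq_system}, the polynomial
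$$\sum e_{ii'}y_i'y_{i'}+\sum e_iy_i'+e_0U.$$
\end{itemize}
For $y\in\Z^n$ and $T\in\Z$, put $t(y,T)=(T,U,y,Uy)$ with $U=T^2+\sum_iy_i^2$. At this point the polynomials of the first two kinds vanish, and those of the third kind take the values $Uf_j(y)$.

\begin{lemma}\label{lem_robust}
Suppose that \eqref{eq_system} has no integer solution. Then for every $c$, only finitely many integer vectors $t$ satisfy $|F_j(t)|\le c$ for all $j$.
\end{lemma}

\begin{proof}
In this proof the implied constants may depend on $c$. For such a vector we have $y'=Uy+O(1)$, and hence $Uf_j(y)=O(1+|y|)$ for all $j$. Some $f_j(y)$ is a non-zero integer, so $U=O(1+|y|)$. Since $U=T^2+\sum_iy_i^2+O(1)$, both $T$ and $y$ are bounded. Then so are $U$ and $y'$.
\end{proof}

\subsection{Comparing Heights}

\begin{df}
Let $P\in\PP^i$ and $P'\in\PP^j$. A \emph{comparison point} for $P$ and $P'$ is a point $W=(x:x':u:u')\in\PP^{i+j+9}$, where $u$ and $u'$ have four coordinates each, such that $x\wedge P=0$, $x'\wedge P'=0$ and
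$$4\,x\cdot x-x'\cdot x'=u\cdot u,\qquad4\,x'\cdot x'-x\cdot x=u'\cdot u'.$$
\end{df}

\noindent These conditions are multihomogeneous equations in $P$, $P'$ and $W$.

\begin{lemma}\label{lem_compare}
Let $P$ and $P'$ be rational points. Every rational comparison point satisfies $H(W)\ge\max(H(P),H(P'))$. There is one with $H(W)\lesssim\max(H(P),H(P'))$.
\end{lemma}

\begin{proof}
Represent $W$ by a primitive integer vector. If $x$ or $x'$ were zero, then the two quadratic equations would force the whole vector to be zero. So $x$ and $x'$ are non-zero integer multiples of primitive vectors $p$ and $p'$ that represent $P$ and $P'$. This gives the inequality.

For the second statement, suppose without loss of generality that $p$ is at least as long as $p'$ in the Euclidean norm. Take $x=p$, and let $x'$ be the largest positive integer multiple of $p'$ that is not longer than $p$. Then $x'$ is at least half as long as $x$. The left-hand sides of both quadratic equations are thus non-negative integers. Lagrange's four-square theorem provides integer vectors $u$ and $u'$, and they have norm $\lesssim H(P)$.
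\end{proof}

\subsection{The Variety of a Diophantine System}

By polarization we can write
$$2F_j=\sum_{\ell\in\mathcal L_j^+}\ell^2-\sum_{\ell\in\mathcal L_j^-}\ell^2,$$
where $\mathcal L_j^+$ and $\mathcal L_j^-$ are non-empty lists of affine linear forms in $t$ with integer coefficients, and repetitions are allowed. Choose a finite list $\mathcal L$ of affine linear forms that contains all of these. We arrange that it begins with the coordinates of $t$ and the constant $1$, and that each later member is a sum or a difference of earlier members.

\begin{df}\label{df_Y}
The variety $Y$ consists of the following tuples of points.
\begin{itemize}
\item A point $P_\ell\in E$ for each $\ell\in\mathcal L$. We require that the point of the constant form $1$ is $P_0$, and that the sums and differences which define $\mathcal L$ hold among these points in the group $E$.
\item For each $j\le l$, a comparison point $W_j$ for $P_j^+$ and $P_j^-$, where $P_j^\pm=\bigotimes_{\ell\in\mathcal L_j^\pm}P_\ell$.
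\item A point $Z\in\PP^1$, and a comparison point $W_0$ for $Z$ and $P_U$.
\end{itemize}
The vector $d$ is defined by
$$H_d=\frac{H(P_U)}{H(W_0)}\cdot\prod_{j=1}^l\frac{H(P_j^+)H(P_j^-)}{H(W_j)^2}.$$
\end{df}

The graph of the addition on $E$ is one fixed closed subvariety of $(\PP^2)^3$. So $Y$ is a closed subvariety of a product of projective spaces, and its equations can be computed from \eqref{eq_system}.

Since $E(\Q)=\Z P_0$, a rational point of $Y$ determines an integer vector $t$ with $P_\ell=\ell(t)P_0$ for all $\ell\in\mathcal L$. By Lemma \ref{lem_compare}, every integer vector occurs in this way. In particular $Y$ has positive dimension. Equation \eqref{eq_NT} gives
\begin{equation}\label{eq_F}
\log H(P_j^+)-\log H(P_j^-)=2\gamma F_j(t)+O(1).
\end{equation}

\begin{lemma}\label{lem_above}
We have $\Phi(r)\le r^\alpha$. If \eqref{eq_system} has no integer solution, then $\Phi(r)=o(r^\alpha)$.
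\end{lemma}

\begin{proof}
By Lemma \ref{lem_compare}, each of the $l+1$ factors of $H_d$ is at most $1$. This gives the first claim, by \eqref{eq_alpha}. By \eqref{eq_F}, the factor with index $j$ is moreover $\lesssim\exp(-2\gamma|F_j(t)|)$.

Suppose that there is no solution, and consider the rational points with $H_d\ge\varepsilon$ for some $\varepsilon>0$. Each factor is then at least $\varepsilon$, so all $F_j(t)$ are bounded. By Lemma \ref{lem_robust}, there are finitely many possibilities for $t$. This bounds the heights of the points $P_\ell$. The lower bound on the factors then bounds the heights of $W_0,\dots,W_l$, and finally $H(Z)\le H(W_0)$.

So only finitely many points have $H_d\ge\varepsilon$. Their contribution to the maximum in \eqref{eq_alpha} tends to zero as $r\to\infty$, since $\kappa>0$. Hence $\limsup\Phi(r)/r^\alpha\le\varepsilon^{2m-1}$.
\end{proof}

\begin{lemma}\label{lem_below}
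Fix $y\in\Z^n$ and put $\delta=\max_j|f_j(y)|$. There is a constant $c$ such that for all large $r$,
$$\Phi(r)\ge c^{-1}r^\alpha\exp\big(-c\,\delta\sqrt{\log r}\big).$$
\end{lemma}

\begin{proof}
The implied constants may now depend on $y$. For a large integer $T$, take $t=t(y,T)$, and take any $Z\in\PP^1(\Q)$ with $H(Z)\le H(P_U)$. Choose all comparison points as in the second statement of Lemma \ref{lem_compare}. This gives a point $P\in Y(\Q)$. Since $|F_j(t)|\le\delta U$, Equation \eqref{eq_F} shows that
\begin{equation}\label{eq_loss}
\log H_d(P)\ge-O(1+\delta T^2).
\end{equation}

Each $\ell(t)$ is a polynomial in $T$ of degree at most two. So, up to a bounded error, the logarithmic height of every component of $P$ other than $Z$ is a polynomial in $T$ of degree at most four, or the maximum of two such polynomials. In particular $\log H(P_U)=\gamma T^4+O(T^2)$. Therefore
$$\log H(P)=h_T+\log H(Z)+O(1),$$
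where $h_T$ does not depend on $Z$, and $h_T=c_1T^4+O(T^3)$ for some $c_1>0$.

The gaps $h_{T+1}-h_T$ are $O(T^3)$. On the other hand, $H(Z)$ can be any positive integer up to $H(P_U)$, so $\log H(Z)$ covers an interval of length about $\gamma T^4$ with bounded gaps. For every large $r$ we can thus choose $T$ and $Z$ such that $r\lesssim H(P)\le r$, and then $T^2\lesssim\sqrt{\log r}$. The lemma follows from \eqref{eq_alpha} and \eqref{eq_loss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_undec}]
Apply Theorem \ref{thm_main} to the variety $Y$ and the vector $d$ of Definition \ref{df_Y}, with $D$ so large that $\alpha>\rho$. Both $G$ and $\alpha$ can be computed from \eqref{eq_system}.

Suppose that \eqref{eq_system} has an integer solution $y$. Then Lemma \ref{lem_below} applies with $\delta=0$. Together with Lemma \ref{lem_above}, it gives $\Phi\approx r^\alpha$. Hence $\Conj_G\approx r^\alpha$.

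Suppose that there is no solution. Lemma \ref{lem_above} gives $\Conj_G(r)=o(r^\alpha)$, while Lemma \ref{lem_below} with $y=0$ gives $\Conj_G(r)\ge r^{\alpha-o(1)}$. Such a function is not equivalent to any power of $r$.

An algorithm that decides whether $\Conj_G$ is equivalent to a power of $r$ would therefore decide whether \eqref{eq_system} has an integer solution. No such algorithm exists.
\end{proof}

\end{document}
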